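\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dist}{dist}

\title{The Relative Error of Approximate Euclidean Steiner Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Steiner tree is $\eps$-approximate if no angle at a Steiner point differs from $120$ degrees by more than $\eps$.
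Rubinstein, Weng and Wormald (J.~Global Optim.\ \textbf{35} (2006), 573--592) conjectured that its length exceeds the optimum for its topology by a relative error of $O(\eps)$, whatever the number $n$ of terminals.
Ras, Swanepoel and Thomas (J.~Optim.\ Theory Appl.\ \textbf{172} (2017), 845--873) proved this in the plane for $\eps=O(1/n^2)$.
We show that the worst-case relative error has order $\min\{\eps,n^2\eps^2\}$ in the plane, and order $\min\{\eps^{2/3},\eps\log n\}$ in every higher dimension.
Thus the conjecture is true in the plane and false in space, where it fails even for the topology of a minimum Steiner tree.
The best constant in the plane is $\sqrt3+O(\eps)$.
We also show that the error is bounded in $n$ exactly when $\eps$ is less than $40$ degrees in the plane, or $30$ degrees in higher dimensions.
\end{abstract}

\section{Introduction}
A shortest network joining finitely many given points of Euclidean space is a tree.
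It may branch at additional points, the \emph{Steiner points}, and at each of these three edges meet at $120$ degrees.
We refer to Gilbert and Pollak \cite{GP} and to the book \cite{HRW} for the basic theory.
Once the graph structure of the tree is fixed, the Steiner points can be found in the plane by Melzak's construction \cite{Melzak}.
In higher dimensions they are computed numerically \cite{Smith}, and the angles are then only approximately correct.

The angles of a computed tree are easy to measure, so one would like to use them to certify that its length is nearly optimal.
Rubinstein, Weng and Wormald \cite{RWW} gave bounds of this kind which deteriorate as the number of terminals grows, and made two conjectures about bounds that do not.
Ras, Swanepoel and Thomas \cite{RST} took up the planar case.
Here we decide both conjectures in every dimension by finding the order of the worst-case error as a function of the angle error and the number of terminals.

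Sections~\ref{s:term} and~\ref{s:problem} contain the definitions, the conjectures and the earlier bounds, and Section~\ref{s:results} states our theorems.
Section~\ref{s:monotone} shows how to add terminals to an example.
Large angle errors are treated in Section~\ref{s:large}, and upper bounds for small ones in Section~\ref{s:small}.
The matching examples are built in Section~\ref{s:plane} for the plane and in Section~\ref{s:space} for space.
Section~\ref{s:concl} lists what remains open.
One coordinate calculation is deferred to an Appendix.

\section{Terminology}\label{s:term}
We follow the conventions of \cite{RST}.
A \emph{full Steiner topology} is an abstract tree with $n$ labelled leaves, the \emph{terminals}, whose other $n-2$ vertices, the \emph{Steiner points}, have degree $3$.
Two terminals with a common neighbour form a \emph{cherry}.
Placing the vertices in $\R^d$ and drawing the edges as segments gives a \emph{full Steiner tree} $T$, whose \emph{length} $L(T)$ is the sum of its edge lengths.
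Vertices may coincide and edges may cross.
The tree is \emph{degenerate} if some edge has length $0$.
Among all trees with the terminals and topology of $T$, degenerate ones included, there is a unique shortest one \cite[Section~4]{GP}, denoted by $S(T)$.

A non-degenerate full Steiner tree is \emph{$\eps$-approximate} if the three angles at each Steiner point, measured in $[0,\pi]$, lie in $[2\pi/3-\eps,2\pi/3+\eps]$.
It is \emph{locally minimum} if this holds with $\eps=0$.
A \emph{network} is a connected finite union of segments, and a \emph{minimum Steiner tree} of a finite set $N$ is a shortest network containing $N$.
Every network containing $N$ contains a possibly degenerate full Steiner tree on $N$ without overlapping edges.
In particular, $N$ has only finitely many minimum Steiner trees.

We identify $\R^2$ with $\C$, and $\R^3$ with $\C\times\R$.
Implied constants are absolute unless we say otherwise.

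\section{The Problem, the Conjectures and Previous Results}\label{s:problem}
For $d\geq2$ and $n\geq3$, let
\[ F_d(\eps,n)=\sup_T\frac{L(T)}{L(S(T))}-1, \]
where $T$ ranges over the full $\eps$-approximate Steiner trees on $n$ terminals in $\R^d$.
Restricting to those $T$ for which $S(T)$ is non-degenerate gives $G_d(\eps,n)$.
Requiring in addition that $S(T)$ is a minimum Steiner tree gives $\Fb_d(\eps,n)$.
Thus $\Fb_d\leq G_d\leq F_d$, and all three are non-decreasing in $\eps$ and in $d$.
The following conjectures were made in \cite{RWW} for $d\geq3$, and extended to $d=2$ in \cite{RST}.

\begin{conjecture}\label{c1}
Given $d$, there is a constant $C_d$ such that $\sup_nF_d(\eps,n)\leq C_d\eps$ for all sufficiently small $\eps>0$.
\end{conjecture}
\begin{conjecture}\label{c2}
The same holds with $\Fb_d$ in place of $F_d$.
\end{conjecture}

It is shown in \cite{RWW} that $F_d(\eps,n)\leq C_d(\eps\log n+\eps^2n^3)$ for $\eps<1/n^2$, and that an error of order $\eps$ does occur when $d\geq3$.
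The main theorem of \cite{RST} is the estimate
\begin{equation}\label{e:RST}
F_2(\eps,n)\leq\frac{1}{\cos\frac{(n-2)\eps}{2}}-1,
\end{equation}
stated for $\eps<\pi/(n-2)$ (see the end of Section~\ref{s:large} concerning this range).
It is $O(\eps)$ when $\eps=O(1/n^2)$.
For fixed $\eps\leq\pi/6$, the upper bound in \cite{RST} is $F_2(\eps,n)\leq2n-4$.
The lower bounds for $F_2$ given there are $\Omega(\eps^2\log^2n)$ for $\eps<(\log_2n)^{-2}$, $\Omega(\log n)$ for $\eps=\pi/3$, and a power of $n$ for $\pi/3<\eps<2\pi/3$.
We know of no later improvement of these bounds.

\section{Overview of New Results}\label{s:results}
Put $\tau_2=2\pi/9$, and $\tau_d=\pi/6$ for $d\geq3$.
Table~\ref{table} collects our results.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}\hline
Range & Bound & \\ \hline\hline
$d=2$, $\eps<\tau_2$ & $\Fb_2,\,G_2,\,F_2=\Theta(\min\{\eps,n^2\eps^2\})$ & Theorem~\ref{t:plane}\\ \hline
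$d=2$, $\eps\to0$ & $\sup_nF_2=\sqrt3\,\eps+O(\eps^2)$ & Theorem~\ref{t:plane}\\ \hline
$d\geq3$, $\eps\leq\eps_1<\tau_d$ & $\Fb_d,\,G_d,\,F_d=\Theta(\min\{\eps^{2/3},\eps\log n\})$ & Theorem~\ref{t:space}\\ \hline
$\eps=\tau_d$ & $F_d\geq n/2-2$ & Theorem~\ref{t:large}\\ \hline
$\tau_d<\eps<2\pi/3$ & $F_d=2^{\Theta(n)}$ & Theorem~\ref{t:large}\\ \hline
\end{tabular}
\caption{The worst-case relative error}\label{table}
\end{table}

\begin{theorem}\label{t:plane}
For all $n\geq3$ and $0<\eps<2\pi/9$,
\begin{equation}\label{e:explicit}
F_2(\eps,n)\leq\frac{4\sin(\eps/2)}{1-2\sin(\eps/2)}<7\eps,
\end{equation}
and each of $\Fb_2(\eps,n)$, $G_2(\eps,n)$ and $F_2(\eps,n)$ is $\Theta(\min\{\eps,n^2\eps^2\})$.
Moreover,
\[ \sup_nF_2(\eps,n)=\sqrt3\,\eps+O(\eps^2). \]
\end{theorem}

\begin{theorem}\label{t:space}
Let $\eps_1<\pi/6$.
For all $d\geq3$, $n\geq3$ and $0<\eps\leq\eps_1$, each of $\Fb_d(\eps,n)$, $G_d(\eps,n)$ and $F_d(\eps,n)$ is
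\[ \Theta\bigl(\min\{\eps^{2/3},\eps\log n\}\bigr), \]
with constants depending only on $\eps_1$.
\end{theorem}

\begin{corollary}
Conjectures~\ref{c1} and~\ref{c2} are both true for $d=2$ and both false for every $d\geq3$.
\end{corollary}

The upper bounds are proved in Section~\ref{s:small}, and the lower bounds in Sections~\ref{s:plane} and~\ref{s:space}.
Neither range of $\eps$ can be extended, by the next theorem, which is proved in Section~\ref{s:large}.

\begin{theorem}\label{t:large}
Let $d\geq2$.
Then $\sup_nF_d(\eps,n)$ is finite if and only if $\eps<\tau_d$.
We have $F_d(\tau_d,n)\geq n/2-2$.
If $\tau_d<\eps<2\pi/3$, then $F_d(\eps,n)=2^{\Theta(n)}$ as $n\to\infty$, with constants depending on $\eps$.
\end{theorem}

\section{Monotonicity in the Number of Terminals}\label{s:monotone}
Our examples have special numbers of terminals, and it is not known whether $\Fb_d$ is monotone in $n$ \cite[Section~5]{RST}.
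A weaker property will do.
Call $(S,T)$ an \emph{$\eps$-pair} if $S$ is a non-degenerate full minimum Steiner tree, $T$ has the same terminals and topology and is $\eps'$-approximate for some $\eps'<\eps$, and at some terminal the edges of $S$ and $T$ make an angle less than $\pi/3$.

\begin{proposition}\label{p:pad}
If $(S,T)$ is an $\eps$-pair on $m\geq3$ terminals in $\R^d$, then $\Fb_d(\eps,n)\geq L(T)/L(S)-1$ for all $n\geq m$.
\end{proposition}
\begin{proof}
It suffices to find an $\eps$-pair on $m+1$ terminals whose ratio of lengths is arbitrarily close to that of $(S,T)$.
Let $N$ be the set of terminals and $t$ the terminal in the definition.

First move $t$ a short distance along its edge of $S$, to $t'$ say.
Adding the segment $tt'$ to any network on the new terminals gives a network on $N$.
Hence the shortened $S$ is still minimum, and every minimum Steiner tree of the new terminals extends to one of $N$.
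We choose $t'$ not to be a branch point of any of the finitely many minimum Steiner trees of $N$.
We still have an $\eps$-pair.
After renaming, we may therefore assume that $t$ has degree $1$ in every minimum Steiner tree of $N$.

In a plane containing the edges of $S$ and $T$ at $t$, take an equilateral triangle $tt_1t_2$ of small side $\delta$, such that both edges pass through the interior of its angle at $t$.
They cross the minor arc $t_1t_2$ of its circumcircle in points $s$ and $s'$, respectively.
Replace $st$ by $st_1$ and $st_2$ in $S$, and $s't$ by $s't_1$ and $s't_2$ in $T$.
The new angles equal $2\pi/3$, the lengths of the trees are unchanged by Ptolemy's theorem, and $\angle st_1s'=\angle sts'<\pi/3$.
It remains to show that, for small $\delta$, a minimum Steiner tree $X_\delta$ of $(N\setminus\{t\})\cup\{t_1,t_2\}$ has length at least $L(S)$.

Regard $X_\delta$ as a possibly degenerate full tree.
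If $t_1,t_2$ form a cherry with Steiner point $p$, then $|pt_1|+|pt_2|\geq|pt|$ by Ptolemy's inequality, and so $L(X_\delta)\geq L(S)$.
Suppose that they fail to form a cherry for a sequence $\delta\to0$.
Along a subsequence the topology is constant and the vertices converge.
The limit joins $N$ and has total edge length at most $L(S)$, so it is a minimum Steiner tree of $N$ without overlapping edges.
The path from $t_1$ to $t_2$ becomes a closed walk, which must have length $0$.
This path has at least two Steiner points, and the branches leaving it there lead to terminals other than $t$.
Hence $t$ has degree at least $2$ in the limit, a contradiction.
\end{proof}

\section{Results for Large $\eps$}\label{s:large}
In place of the unfolding used in \cite{RWW,RST}, we work with the dual of the length minimisation problem.
Orient the edges of a full topology.
A \emph{flow} assigns a vector $v_e\in\R^d$ to each edge, so that at each Steiner point the entering vectors and the leaving vectors have the same sum.
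For a terminal $t$ with edge $e$, put $v_t=v_e$ if $e$ enters $t$, and $v_t=-v_e$ otherwise.
If $\vec e$ is the vector of the edge $e$ in any tree with this topology, then
\begin{equation}\label{e:maxwell}
\sum_e\ip{\vec e}{v_e}=\sum_t\ip{t}{v_t},
\end{equation}
since the Steiner points cancel.
This is Maxwell's formula \cite{GP} in its general form, and the next lemma is weak duality for sums of norms (see for instance \cite{XY}).

In this section and the next, $T$ is rooted at a terminal, its edges point away from the root, and $u_e$ is the unit vector along $e$.
At a Steiner point we call the entering edge $e$ and the leaving edges $f$ and $g$, so that a flow satisfies $v_e=v_f+v_g$.

\begin{lemma}\label{l:dual}
If a flow satisfies $\ip{u_e}{v_e}\geq a>0$ and $|v_e|\leq b$ for all $e$, then $L(T)/L(S(T))\leq b/a$.
\end{lemma}
\begin{proof}
The left side of \eqref{e:maxwell} is at least $aL(T)$ for $T$, and at most $bL(S(T))$ for $S(T)$.
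\end{proof}

The edge directions of a locally minimum tree $S$ form a flow.
So if $T$ has the same terminals and topology, and its edge $e$ has length $|e|$ and makes an angle $x_e$ with the corresponding edge of $S$, then \eqref{e:maxwell} gives
\begin{equation}\label{e:excess}
L(T)-L(S)=\sum_e|e|(1-\cos x_e).
\end{equation}

Because the tree branches, an approximate flow can be repaired without any accumulation of errors.

\begin{lemma}\label{l:half}
If vectors $z_e$ satisfy $|z_e-z_f-z_g|\leq\rho$ at every Steiner point, then there is a flow with $|v_e-z_e|\leq\rho$ for all $e$.
\end{lemma}
\begin{proof}
Take $v=z$ on the root edge.
Given $v_e$, put $v_f-z_f=v_g-z_g=\frac12(v_e-z_f-z_g)$.
This vector has norm at most $\frac12(\rho+\rho)$.
\end{proof}

\begin{proposition}\label{p:plane}
If $0<\eps<2\pi/9$, then \eqref{e:explicit} holds for all $n$.
\end{proposition}
\begin{proof}
Let $\theta_1,\theta_2,\theta_3$ be the angles at a Steiner point.
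In the plane, either they sum to $2\pi$ or one is the sum of the other two.
The latter is impossible, as $2(2\pi/3-\eps)>2\pi/3+\eps$.
Hence
\[ |u_e-u_f-u_g|^2=3+2\sum_i\cos\theta_i=1-8\prod_i\cos(\theta_i/2). \]
The admissible triples form a hexagon, on which the product is log-concave.
Its minimum is therefore attained at a vertex, that is, at a permutation of $(2\pi/3-\eps,2\pi/3,2\pi/3+\eps)$.
Such a triple arises from an exact Steiner point by turning one edge through $\eps$.
Thus $|u_e-u_f-u_g|\leq\rho:=2\sin(\eps/2)<0.7$.
Lemma~\ref{l:half} with $z=u$ and Lemma~\ref{l:dual} give $L(T)/L(S(T))\leq(1+\rho)/(1-\rho)$.
\end{proof}

\begin{proposition}\label{p:caps}
If $\eps<\pi/6$, then $F_d(\eps,n)\leq\bigl(1-\cos(\pi/6-\eps)\bigr)^{-1}-1$ for all $d$ and $n$.
\end{proposition}
\begin{proof}
Let $\gamma=\pi/6-\eps$ and $\delta=\arcsin(1-\cos\gamma)$.
Then $\delta\leq\gamma/2$, since $2\sin^2(\gamma/2)\leq\sin(\gamma/2)$.
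Consider the convex caps $Q_e=\{v:|v|\leq1,\ \ip{v}{u_e}\geq\sin\delta\}$.
We show that $Q_e\subseteq Q_f+Q_g$ at each Steiner point.
A flow with $v_e\in Q_e$ can then be chosen from the root downwards, and Lemma~\ref{l:dual} applies.

Fix a unit vector $y$, and let $\alpha_e$ be the angle between $-y$ and $u_e$.
The support function of $Q_e$ at $y$ is $h_e=\sin\min\{\alpha_e-\delta,\pi/2\}$, and we need $h_e\leq h_f+h_g$.
Assume that $\alpha_f\leq\alpha_g$.
The triangle inequality for angles gives
\[ \alpha_f+\alpha_g\geq\pi/2+\gamma,\qquad \alpha_e\leq\alpha_f+\pi/2-\gamma. \]
If $\alpha_f\geq\delta$, then $\alpha_f-\delta$ and $\alpha_g-\delta$ are non-negative with sum at least $\pi/2$, so $h_f+h_g\geq1\geq h_e$.
If $\alpha_f<\delta$, then $h_g=1$ and $h_f\geq-\sin\delta$, while $h_e\leq\cos\gamma=1-\sin\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:large}]
The two propositions give finiteness for $\eps<\tau_d$.
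By \cite[Theorem~6.4]{RST}, $F_d(\eps,n)=O_\eps(A^n)$ for $\eps<2\pi/3$, where $A=\cos(\eps/2)/\sin(\pi/3-\eps/2)$.

For the lower bounds, take a path through points $p_j$, where $-\lfloor(n-1)/2\rfloor\leq j\leq\lceil(n-1)/2\rceil$.
Its two ends are terminals, and each of the other $p_j$ is joined to a terminal $t_j$.
We bound $L(S(T))$ by moving all Steiner points to the origin.

In the plane, let $p_j=w_j:=e^{ij\pi/9}$ and $t_j=0$.
The angles are $4\pi/9$, $4\pi/9$ and $8\pi/9$.
In space, let $p_j=(\theta e^{ij\pi/3},1)$ and $t_j=(\theta e^{ij\pi/3},0)$ with $\theta\to0$.
The angles are $\pi/2$, $\pi/2$ and $2\pi/3$.
In both cases $T$ is $\tau_d$-approximate, $L(T)\geq n-2$ and $L(S(T))\leq2+o(1)$.
Hence $F_d(\tau_d,n)\geq n/2-2$.

Now let $\eps>\tau_d$.
Keep $w_j$ in the plane, and put $w_j=(e^{ij\pi/3}\sin\theta,\cos\theta)$ in space.
Take $t_j=0$ and $p_j=q^{|j|}w_j$.
For $q=1$ and a fixed small $\theta>0$, all angle errors are less than $\eps$.
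The angles depend only on $q$ and the sign of $j$, so this remains true for some $q<1$ independent of $n$.
Then $L(T)\geq|p_0|=1$, while $L(S(T))\leq2q^{\lfloor(n-1)/2\rfloor}$.
\end{proof}

The proof of \eqref{e:RST} in \cite{RST} takes the angles at each Steiner point to sum to $2\pi$, so it should be read with the extra condition $\eps<2\pi/9$.
This matters only for $n\leq6$.
For example, joining $0$ to $1$ and $e^{\pm4\pi i/9}$ shows that $F_2(2\pi/9,3)\geq3/(4\sin(2\pi/9))-1>1/\cos(\pi/9)-1$.

\section{Upper Bounds for Small $\eps$}\label{s:small}
\begin{proof}[Proof of the upper bounds in Theorem~\ref{t:plane}]
We have already proved \eqref{e:explicit}.
As the angles at a Steiner point sum to $2\pi$, we can name the leaving edges so that $u_f=e^{i\theta_f}u_e$ and $u_g=e^{-i\theta_g}u_e$, with $\theta_f,\theta_g\in[\pi/3-\eps,\pi/3+\eps]$.
Both flows below start with $v=u$ on the root edge, and we write $x_e=\arg(v_e/u_e)$.

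The bound $O(n^2\eps^2)$ is needed only for $\eps\leq1/n^2$, where it follows from \eqref{e:RST}.
It also follows from Lemma~\ref{l:dual} with $v_f=e^{i\pi/3}v_e$ and $v_g=e^{-i\pi/3}v_e$, since then $|x_e|\leq(n-2)\eps$.

For the sharp constant, let $\eps$ be small and $c=2\cos(\pi/3+\eps)=1-\sqrt3\,\eps+O(\eps^2)$.
We use vectors of length $1$ or $c$ to steer $x_e$ towards $0$.
Given $v_e$, form a triangle with sides $|v_e|$, $c$ and $1$, and let $\alpha$ and $\beta$ be the angles opposite the second and third sides.
If $|v_e|=1$, then $\beta=\pi/3+\eps$ and $\alpha=\pi/3-2\eps$.
If $|v_e|=c$, then $\beta=\pi-2\alpha$ and $\cos\alpha=1/(2c)\geq\cos(\pi/3-\eps)$, because $4\cos(\pi/3+\eps)\cos(\pi/3-\eps)=2\cos2\eps-1\leq1$.
In both cases $\alpha\leq\pi/3-\eps$ and $\beta\geq\pi/3+\eps$, and both angles are $\pi/3+O(\eps)$.

Suppose that $x_e\geq0$; the other case is the mirror image.
Let $v_f$ have length $1$ and argument $\arg v_e+\alpha$, and let $v_g$ have length $c$ and argument $\arg v_e-\beta$.
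Then $v_f+v_g=v_e$, and both
\[ x_f=x_e+\alpha-\theta_f\quad\text{and}\quad x_g=x_e-\beta+\theta_g \]
lie in $[x_e-K\eps,x_e]$ for an absolute constant $K$.
By induction, $|x_e|\leq K\eps$ on all edges.
Lemma~\ref{l:dual} gives $F_2(\eps,n)\leq1/(c\cos K\eps)-1=\sqrt3\,\eps+O(\eps^2)$.
\end{proof}

In space, $u_e-u_f-u_g$ can have a component of order $\sqrt\eps$ normal to $u_f$ and $u_g$.
We absorb it by corrections perpendicular to the edges, which cost only their square in Lemma~\ref{l:dual}.
As in the heavy path decomposition \cite{ST}, each new correction is charged to the smaller subtree.

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:space}]
By Proposition~\ref{p:caps}, we may assume that $\eps$ is smaller than a suitable absolute constant.
Fix $\lambda\in[0,1)$.
We define vectors $w_e\perp u_e$, starting with $0$ on the root edge.

At a Steiner point, name the leaving edges so that there are no more terminals beyond $g$ than beyond $f$.
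Put $m=u_f+u_g$ and $r=u_e-m$, so that $|m|=1+O(\eps)$.
The inner product of $r$ with each of $u_e,u_f,u_g$ has absolute value at most $2\eps$.
Hence $|r|^2\leq6\eps$, and $r=r'+r''$, where $r'$ lies in the plane $\Pi$ spanned by $u_f$ and $u_g$, $|r'|=O(\eps)$, and $r''\perp\Pi$.
Let $J$ be a rotation of $\Pi$ through $\pi/2$, and write
\[ w_e=a\frac{Jm}{|m|}+b\frac{m}{|m|}+y,\qquad y\perp\Pi. \]
Since $w_e\perp u_e$, we have $b|m|=-\ip{w_e}{r}$, and so $b=O(\sqrt\eps\,|w_e|)$.
Define
\[ w_f=(1-\lambda)(aJu_f+y),\qquad w_g=(1-\lambda)aJu_g+r''. \]
Then $w_f\perp u_f$, $w_g\perp u_g$, and
\[ |w_f|^2\leq(1-\lambda)|w_e|^2,\qquad |w_g|^2\leq(1-\lambda)|w_e|^2+6\eps. \]
A path from the root takes the edge named $g$ at most $\log_2n$ times.
Thus $W=\max_e|w_e|$ satisfies $W^2\leq6\eps\log_2n$, and also $W^2\leq6\eps/\lambda$ if $\lambda>0$.

The vectors $z_e=u_e+w_e$ satisfy $\ip{u_e}{z_e}=1$, $|z_e|\leq1+W^2/2$ and
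\[ z_e-z_f-z_g=r'+b\frac{m}{|m|}+a\Bigl(\frac1{|m|}-1\Bigr)Jm+\lambda(aJm+y). \]
The last vector has norm at most some $\rho=O(\eps+\sqrt\eps\,W+\lambda W)$.
If $\rho<1$, Lemmas~\ref{l:dual} and~\ref{l:half} give
\[ \frac{L(T)}{L(S(T))}\leq\frac{1+W^2/2+\rho}{1-\rho}. \]
With $\lambda=\eps^{1/3}$, both $W^2$ and $\rho$ are $O(\eps^{2/3})$.
If $\eps\log n\leq\eps^{2/3}$ we take $\lambda=0$ instead, and both are $O(\eps\log n)$.
\end{proof}

\section{Construction of $\eps$-Approximate Ladders in the Plane}\label{s:plane}
For $0<\sigma\leq1/10$, define a \emph{cell} to be the tree in $\C$ with
\begin{itemize}
\item \emph{ends} $0$ and $1+i\sqrt3\sigma$,
\item \emph{side terminals} $t_1=\frac12-\frac{\sqrt3}{2}i\sigma$ and $t_2=\frac12+\frac{3\sqrt3}{2}i\sigma$,
\item adjacent Steiner points $s_1=\frac{1-\sigma}{2}$ and $s_2=\frac{1+\sigma}{2}+i\sqrt3\sigma$,
\end{itemize}
where $s_1$ is joined to the left end and $t_1$, and $s_2$ to the right end and $t_2$.
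It is locally minimum, its end edges are horizontal, and its length is $1+3\sigma$.
For even $M$, place $M$ cells end to end, alternately translates of this cell and of its complex conjugate, and merge the two edges at each joint.
We call the result a \emph{ladder}.
It is a full locally minimum tree with ends $0$ and $M$ and with $2M$ side terminals, and it lies within $3\sigma$ of the real axis.
Minimum Steiner trees of this general shape go back to \cite{CG,DHW}.
We need the following strong form of minimality, in which $\C$ is the plane of the first two coordinates of $\R^d$.

\begin{lemma}\label{l:slab}
A network $X$ in $\R^d$ that contains the side terminals of the ladder and meets both hyperplanes $x_1=0$ and $x_1=M$ has length at least $M(1+3\sigma)$.
In particular, the ladder is a minimum Steiner tree.
\end{lemma}
\begin{proof}
We show that $X$ has length at least $1+3\sigma$ in each open slab $j-1<x_1<j$.
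By symmetry take $j=1$, and let $X'$ be the closure of this part of $X$.
Some component of $X'$ contains points $b_0$ and $b_1$ of the hyperplanes $x_1=0$ and $x_1=1$.
If $t_1$ or $t_2$ lies in another component, then that component also reaches one of these hyperplanes, and $L(X')\geq3/2$.

Otherwise $X'$ contains a possibly degenerate full tree on $b_0,b_1,t_1,t_2$.
Reflection in $x_1=1/2$ fixes $t_1$ and $t_2$, so we may assume that $b_0$ forms a cherry with $t_1$ or with $b_1$.
In either topology there is a flow with $v_{b_1}=-v_{b_0}=1$ and $v_{t_1}=-v_{t_2}=e^{-i\pi/3}$.
Its value on the middle edge has norm $1$ or $0$.
By \eqref{e:maxwell},
\[ L(X')\geq\ip{b_1-b_0}{1}+\ip{t_1-t_2}{e^{-i\pi/3}}=1+3\sigma.\qedhere \]
\end{proof}

When the ends of such a tree are moved in its plane, it turns like a straight segment of the same length.

\begin{lemma}\label{l:flex}
Let $S\subset\C$ be a full locally minimum tree whose edges at the terminals $a$ and $b$ point towards them in the directions $-1$ and $1$.
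Move $a$ and $b$ by $\xi_a,\xi_b\in\C$, keeping the other terminals fixed.
If $|\xi_a|$ and $|\xi_b|$ are small enough in terms of $S$, then the new terminals have a locally minimum tree $S'$ with the topology of $S$.
Each of its edges is at least half as long as in $S$, and is turned through the angle $\arg(L(S)+\xi_b-\xi_a)$.
\end{lemma}
\begin{proof}
The shortest tree with a given topology is unique, and so depends continuously on the terminals.
For the original terminals it is $S$, by \eqref{e:excess}.
For the new ones it is therefore a non-degenerate tree $S'$ close to $S$, with all angles $2\pi/3$.
Hence all edges are turned through the same small angle $x$.
Let $v_e$ be the edge directions of $S$.
The cancellation that gives \eqref{e:maxwell} also gives $\sum_e\vec e\,\overline{v_e}=\sum_tt\,\overline{v_t}$.
Applying this to $S$ and $S'$ yields $e^{ix}L(S')=L(S)+\xi_b-\xi_a$.
\end{proof}

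\begin{proof}[Proof of the lower bounds in Theorem~\ref{t:plane}]
By monotonicity in $\eps$, we may assume that $\eps$ is small.
Let $c>0$ be a small absolute constant, and $M$ the largest even integer not exceeding $\min\{(n-2)/2,c\eps^{-1/2}\}$.

Suppose that $M\geq2$, and let $S$ be the ladder with $M$ cells and $\sigma=1/10$.
Number the ends of the cells $0,\dots,M$, and move the $j$th by $i\eps j(M-j)/4$.
These displacements are at most $c^2$, so Lemma~\ref{l:flex} applies to every cell.
The edges of the $j$th cell turn through
\[ x_j=\arctan\frac{\eps(M-2j+1)}{4(1+3\sigma)}, \]
and $|x_{j+1}-x_j|\leq\eps/2$.
Replace the two edges at each joint by a single segment, whose direction lies between $x_j$ and $x_{j+1}$.
At most one edge at each Steiner point is affected, so the resulting tree $T$ is $(\eps/2)$-approximate, and $(S,T)$ is an $\eps$-pair.
Keeping only the edges at side terminals in \eqref{e:excess}, we get
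\[ L(T)-L(S)=\Omega\Bigl(\sum_jx_j^2\Bigr)=\Omega(M^3\eps^2). \]
Since $L(S)=O(M)$, Proposition~\ref{p:pad} gives $\Fb_2(\eps,n)=\Omega(M^2\eps^2)=\Omega(\min\{\eps,n^2\eps^2\})$.

If $M=0$, we only need $\Fb_2(\eps,n)=\Omega(\eps^2)$.
Take the cube roots of unity as terminals, move the Steiner point from $0$ to $ic\eps$, and apply \eqref{e:excess} and Proposition~\ref{p:pad}.

Finally, the constant $\sqrt3$ is attained by a zigzag wound around a point.
Let $r_0=\sin(\pi/3+\eps/2)$ and $r_1=\sin(\pi/3-\eps/2)$.
For $0\leq j\leq2m$, put $p_j=r_0e^{ij\eps}$ if $j$ is even and $p_j=r_1e^{ij\eps}$ if $j$ is odd.
By the sine rule, the triangle with vertices $0,p_j,p_{j+1}$ has angle $\pi/3-\eps/2$ at the even vertex and $2\pi/3-\eps/2$ at the odd vertex, and $|p_jp_{j+1}|=\sin\eps$.
Take the path $p_0\dots p_{2m}$, whose ends are terminals.
Join each odd $p_j$ to a terminal at $0$, and each interior even $p_j$ to a terminal at $(1+1/m)p_j$.
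The angle errors are $\eps,-\eps/2,-\eps/2$ at odd vertices, and the negatives of these at even ones.
Moving all Steiner points to $0$ and letting $m\to\infty$, we obtain
\[ \sup_nF_2(\eps,n)\geq\frac{r_1+2\sin\eps}{r_0}-1=\frac{2\sin\eps-\sin(\eps/2)}{\sin(\pi/3+\eps/2)}=\sqrt3\,\eps+O(\eps^2).\qedhere \]
\end{proof}

\section{Construction of a Twisted Binary Tree in Space}\label{s:space}
Like the planar example in \cite[Section~8]{RST}, ours starts from a binary tree whose edge lengths halve at each level, and is analysed with Melzak's circles.
There are two further ingredients.
We twist the tree at each Steiner point, so that deviations of order $\sqrt\eps$ accumulate.
We also replace its edges by ladders, so that it becomes a minimum Steiner tree.

The second step is related to the theorem of Ivanov and Tuzhilin \cite{IT} that a locally minimal tree can be made shortest by adding terminals along its edges.
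Tubes around densely sampled segments are also used by Bartlmae \cite[Lemma~11]{Bartlmae}.
Here the tree has to stay full, and the number of terminals per edge must not depend on the depth, so we give a direct proof.

A \emph{skeleton} of depth $k$ is a locally minimum tree in $\R^3$, oriented away from a Steiner point $o$, as follows.
Three edges of level $0$ leave $o$.
Each edge of level $h<k$ is followed by two edges of level $h+1$, its \emph{children}.
An edge $e$ of level $h$ has length $\ell_e=2^{-h}$, and we denote its direction by $v_e$ and its final point by $s_e$.
The plane of the children may be any plane through $e$.

Fix the absolute constants
\[ r=10^{-2},\quad\delta=10^{-3},\quad\rho=10^{-4},\quad\Lambda=1-3\delta,\quad M=32\rho^{-2},\quad\kappa=\Lambda/M,\quad\sigma=\kappa/10. \]
The \emph{core} of $e$ is what remains after removing an initial segment of length $2\delta\ell_e$ and a final segment of length $\delta\ell_e$.
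To \emph{decorate} $e$ is to replace its core by a ladder with parameters $M$ and $\sigma$, scaled by $\kappa\ell_e$, with the same ends, in any plane through $e$.
All decorated edges are similar to one another, and the decorated edge $e$ has length $\mu\ell_e$, where $\mu=1+3\sigma\Lambda$.
Decorating every edge gives a full locally minimum tree with at most $15M2^k$ terminals and length $3\mu(k+1)$.

\begin{proposition}\label{p:smt}
Every decorated skeleton is a minimum Steiner tree.
\end{proposition}
\begin{proof}
Let $X$ be a network containing all the terminals.
We find disjoint open regions, and bound the length of $X$ in each.

\emph{Step 1: the regions.}
Let $\Sigma_e$ consist of $s_e$ and all edges of the undecorated skeleton beyond $e$.
Suppose that $e$ has children $f$ and $g$, and write $\ell=\ell_e$.
The unit vector $y=(v_f-v_g)/\sqrt3$ is perpendicular to $v_e$ and makes the angle $\pi/6$ with $v_f$.
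The children of $f$ make angles at most $\pi/2$ with $y$, and any path descending from the end of one of them has length less than $\ell/4$.
Hence $\ip{p-s_e}{y}\geq(\sqrt3-1)\ell/4>\ell/6$ for $p\in\Sigma_f$.
With the symmetric statement for $g$, this gives
\begin{equation}\label{e:sep}
\dist(\Sigma_f,\;e\cup g\cup\Sigma_g)>\ell/6.
\end{equation}

Let $d_e(p)=\dist(p,\Sigma_e)/\ell_e$, and let $Z_e$ be the closed solid cylinder of radius $\rho\ell_e$ whose axis is the core of $e$.
On its final base $d_e<3r$.
On its initial base $d_e>4r$, by \eqref{e:sep} and because $f$ and $g$ point away from it.
Put
\[ B_e=Z_e\cup\{d_e\leq4r\},\qquad K_e=Z_e\cup\{d_e\geq3r\}. \]
These sets have the following property.
\begin{itemize}
\item[$(*)$] Two points taken from different sets among $K_e,B_f,B_g$ are at distance at least $3\delta\ell/2$.
If their distance is less than $r\ell$, then both lie in the corresponding cylinders.
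\end{itemize}
Indeed, $d_e\leq2r$ on $B_f\cup B_g$, so this set is at distance at least $r\ell$ from $\{d_e\geq3r\}$.
By \eqref{e:sep}, $\{d_f\leq4r\}$ is at distance at least $(1/6-4r)\ell>r\ell$ from $Z_e\cup B_g$, and likewise with $f$ and $g$ exchanged.
Two of the cylinders are at distance at least $(\sqrt3\delta-2\rho)\ell>3\delta\ell/2$.
The same argument proves $(*)$, with $\ell=2$, for the three sets $B_e$ of level $0$.

Define
\[ U_e=\inter Z_e\cup\{3r<d_e<4r\},\qquad V_e=\R^3\setminus(K_e\cup B_f\cup B_g), \]
omitting $B_f$ and $B_g$ if $e$ has level $k$.
Let $V_o$ be the complement of the three sets $B_e$ of level $0$.
The sets $U_e,V_e,B_f,B_g$ are disjoint subsets of $B_e$.
By induction, all the $U_e$, all the $V_e$, and $V_o$ are pairwise disjoint.

\emph{Step 2: the vertices of the skeleton.}
If $e$ has level $k$, then $V_e$ contains the open ball of radius $\delta\ell_e$ about the terminal $s_e$, so $L(X\cap V_e)\geq\delta\ell_e$.

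Otherwise, we claim that $L(X\cap V_e)\geq3\delta\ell$.
The network $X$ is connected and meets each of $K_e,B_f,B_g$.
So either two components of $X\cap V_e$ have closures that each meet two of these sets, or the closure of one component meets all three.
In the first case the claim follows from $(*)$.
In the second, we may assume that the component has length less than $r\ell$.
By $(*)$, its closure then contains points $b_1,b_2,b_3$ of the three cylinders.
Let $y_1,y_2,y_3$ be the corresponding edge directions away from $s_e$, which sum to $0$.
For some point $p$, the length of the component is at least
\[ \sum_i|b_i-p|\geq\sum_i\ip{b_i-p}{y_i}=\sum_i\ip{b_i-s_e}{y_i}\geq3\delta\ell. \]
In the same way, $L(X\cap V_o)\geq6\delta$.
These bounds add up to the length of the skeleton outside the cores.

\emph{Step 3: the ladders.}
It remains to prove that $L(X\cap U_e)\geq\Lambda(1+3\sigma)\ell_e$.
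Scale so that $\ell_e=1$, and suppose instead that
\begin{equation}\label{e:short}
L(X\cap U_e)<\Lambda(1+3\sigma)<\Lambda+\kappa/2.
\end{equation}
A \emph{piece} is the closure of a component of $X\cap\inter Z_e$ that contains a side terminal.
Every piece meets the boundary of $Z_e$.
Let $m$ pieces meet the lateral surface, and let $P$ be the total length of all pieces.

The projections of the pieces to the core, together with its two ends, form a set with at most $m+2$ components.
Each gap has length at most $\kappa$, since it contains no projection of a side terminal.
So the axial coordinate has total variation at least $\Lambda-(m+1)\kappa$ on the pieces.
The side terminals are within $\rho/2$ of the axis, so the distance from the axis has total variation at least $m\rho/2$.
If $m\geq1$, Minkowski's inequality and $\kappa\leq\rho^2/32$ give
\[ P^2\geq\max\{0,\Lambda-2m\kappa\}^2+m^2\rho^2/4\geq\Lambda^2-4m\kappa+8m\kappa>(\Lambda+\kappa/2)^2, \]
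contrary to \eqref{e:short}.
Hence $m=0$ and $P\geq\Lambda-\kappa$.

The complement of $U_e$ is the union of the closed sets
\[ A=\{d_e\geq4r\}\setminus\inter Z_e\quad\text{and}\quad A'=\{d_e\leq3r\}\setminus\inter Z_e. \]
Both contain terminals, so $X$ contains an arc from $A$ to $A'$ whose interior lies in $U_e$.
Its length is at least $r>2\kappa$, so by \eqref{e:short} it meets some piece $Y$ in the interior of $Z_e$.
Follow the arc from there in each direction until it first reaches the boundary of $Z_e$.
It stays in $Y$, and as $m=0$, it arrives at a base.
The initial base lies in $A$ and the final base in $A'$, so these two points are the ends of the arc.
Thus $Y$ meets both bases, and $L(Y)\geq\Lambda$.

Any other piece would join a side terminal to a base and have length at least $\kappa/2$, contrary to \eqref{e:short}.
So $Y$ contains all side terminals of the ladder.
Now Lemma~\ref{l:slab} gives $L(Y)\geq\Lambda(1+3\sigma)$, again contradicting \eqref{e:short}.
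\end{proof}

The twists are supplied by the next lemma, proved in the Appendix.
In it, $v$ and $v_\pm$ are the edge directions at a Steiner point of the skeleton, $\zeta$ is the normalised displacement of that point, and $u$ and $u_\pm$ are the displaced directions.

\begin{lemma}\label{l:twist}
Let $u,v\in\R^3$ be unit vectors at an angle $x$, where $0<\eta\leq x\leq1/10$.
There are unit vectors $v_+,v_-$ with sum $v$, and a vector $\zeta$ with $|\zeta|\leq\tan x$, such that $v-\zeta$ is a positive multiple of $u$, and the unit vectors $u_\pm$ along $\frac12v_\pm-\zeta$ have these properties:
\begin{enumerate}
\item[(i)] the angles between $-u$, $u_+$ and $u_-$ are $2\pi/3+O(\eta^2)$;
\item[(ii)] the angle $x_\pm$ between $u_\pm$ and $v_\pm$ satisfies $\tan^2\eta\leq\tan^2x_\pm-\tan^2x\leq6\tan^2\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:space}]
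We may assume that $d=3$ and that $\eps$ is small.
Let $k\geq1$ and $\eta>0$ satisfy $k^{3/2}\eta\leq c$, for a small absolute constant $c$.
We construct, level by level, a skeleton of depth $k$, a displacement of each of its vertices, and a unit vector $u_e$ for each edge.
Let $\xi_e$ and $\xi'_e$ be the displacements of the initial and final points of an edge $e$ of level $h$, and let $x_e$ be the angle between $u_e$ and $v_e$.
Put $D_e=\mu(k-h)\ell_e$, which is the total length of the decorated edges beyond $e$.
We shall ensure that
\begin{equation}\label{e:inv}
(D_e+\mu\ell_e)v_e-\xi_e\quad\text{and}\quad D_ev_e-\xi'_e\quad\text{are multiples of }u_e,
\end{equation}
and that
\begin{equation}\label{e:growth}
(h+1)\tan^2\eta\leq\tan^2x_e\leq6(h+1)\tan^2\eta.
\end{equation}

Displace $o$ by $\mu(k+1)\tan\eta$ perpendicularly to the plane of its three edges.
For these edges let $u_e$ be the direction of the first vector in \eqref{e:inv}.
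Then $x_e=\eta$, and the angles between the three vectors $u_e$ are $2\pi/3+O(\eta^2)$.

Suppose that $v_e$, $u_e$ and $\xi_e$ have been chosen.
If $h=k$, put $\xi'_e=0$.
If $h<k$, then $\eta\leq x_e\leq1/10$ by \eqref{e:growth}, and we apply Lemma~\ref{l:twist} to $u_e$ and $v_e$.
Put $\xi'_e=D_e\zeta$, and give the children of $e$ the vectors $v_\pm$ and $u_\pm$.
A child $f$ has $D_f+\mu\ell_f=D_e/2$, so \eqref{e:inv} is maintained, and \eqref{e:growth} is maintained by (ii).
Moreover, $|\zeta|\leq\tan x_e$ and \eqref{e:growth} show that
\[ |\xi_e|,\ |\xi'_e|=O(k^{3/2}\eta\,\ell_e)=O(c\,\ell_e)\quad\text{for every edge }e. \]

Decorate each edge $e$ in the plane through $e$ parallel to $u_e$.
By Proposition~\ref{p:smt}, the resulting tree $S$ is a minimum Steiner tree.
By \eqref{e:inv}, both $\xi_e$ and $\xi'_e$ are parallel to this plane, and $\mu\ell_ev_e+\xi'_e-\xi_e$ is a multiple of $u_e$, which is positive since $c$ is small.
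All decorated edges are similar, so one choice of $c$ allows us to apply Lemma~\ref{l:flex} to each of them.
It replaces the decorated edge $e$ by a locally minimum tree with the displaced ends and the same side terminals.
All its edges are turned through the angle $x_e$, and its first and last edges have direction $u_e$.

Together these trees form a tree $T$ with the terminals and topology of $S$.
Its angles are exact in the ladders, and within $O(\eta^2)$ of $2\pi/3$ at the Steiner points of the skeleton, by (i).
Take $\eta=c'\sqrt\eps$ with a small absolute constant $c'$, so that $(S,T)$ is an $\eps$-pair.
Each level of $T$ has length at least $3\mu/2$.
Hence \eqref{e:excess} and \eqref{e:growth} give
\[ \frac{L(T)-L(S)}{L(S)}=\Omega\biggl(\frac1{k+1}\sum_{h=0}^k(h+1)\eta^2\biggr)=\Omega(k\eps). \]

Given $n$, let $k$ be the integer part of $\min\{\log_2(n/(15M)),(c/\eta)^{2/3}\}$.
If $k\geq1$, then $S$ has at most $n$ terminals and $k=\Omega(\min\{\log n,\eps^{-1/3}\})$, so Proposition~\ref{p:pad} finishes the proof.
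If $k<1$, we only need $\Fb_3(\eps,n)=\Omega(\eps)$.
Take three unit edges at $120$ degrees and lift their Steiner point by $\tan\eta$ out of their plane.
The relative error is $1/\cos\eta-1=\Omega(\eps)$, and Proposition~\ref{p:pad} applies again.
\end{proof}

\section{Conclusions}\label{s:concl}
\begin{enumerate}
\item To certify a small relative error $\gamma$ from the angles alone, for any number of terminals, an angle tolerance of order $\gamma$ is necessary and sufficient in the plane.
In higher dimensions the right order is $\gamma^{3/2}$.
Theorem~\ref{t:space} also shows that the logarithm in the bound of \cite{RWW} cannot be removed, whereas the term $\eps^2n^3$ can.

\item We have made no effort to optimise the constants in Section~\ref{s:space}.
We do not know whether $\eps^{-2/3}\sup_nF_d(\eps,n)$ has a limit as $\eps\to0$ for $d\geq3$, nor whether the planar constant $\sqrt3$ is also the right one for $\Fb_2$.

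\item The lower bounds in Theorem~\ref{t:large} use degenerate comparison trees.
They leave open the behaviour of $G_d$ and $\Fb_d$ for $\tau_d\leq\eps<\pi/3$.
The exact growth of $F_d(\tau_d,n)$ is open as well.
\end{enumerate}

\section*{Appendix. Proof of Lemma~\ref{l:twist}}
Define $\varphi\in[0,x]$ by $\cos x=\cos\varphi\cos\eta$.
We can choose orthonormal coordinates in which $v=(1,0)\in\C\times\R$ and $u=(e^{i\varphi}\cos\eta,\sin\eta)$.
Put
\[ v_\pm=(e^{\pm i\pi/3},0),\qquad \zeta=v-\cos\varphi\,(e^{i\varphi},\tan\eta). \]
(The projection of $\zeta$ to $\C$ lies on Melzak's circle through $v$, $\frac12v_+$ and $\frac12v_-$.)
Then $v-\zeta$ is a positive multiple of $u$, and
\[ |\zeta|^2=\sin^2\varphi+\cos^2\varphi\tan^2\eta\leq\tan^2\varphi+\frac{\tan^2\eta}{\cos^2\varphi}=\tan^2x. \]
The complex coordinate of $\frac12v_\pm-\zeta$ is
\[ \tfrac12e^{\pm i\pi/3}-1+e^{i\varphi}\cos\varphi=\tfrac12\bigl(e^{\pm2\pi i/3}+e^{2i\varphi}\bigr)=e^{i(\varphi\pm\pi/3)}\cos(\varphi\mp\pi/3), \]
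and its real coordinate is $\cos\varphi\tan\eta$.
Therefore
\[ u_\pm=\bigl(e^{i(\varphi\pm\pi/3)}\cos\eta_\pm,\ \sin\eta_\pm\bigr),\qquad\text{where}\quad\tan\eta_\pm=\frac{2\tan\eta}{1\pm\sqrt3\tan\varphi}. \]
As $\varphi\leq1/10$, the ratio $\tan\eta_\pm/\tan\eta$ lies in $[1.7,2.5]$.
It follows that $\ip{u}{u_\pm}=\frac12+O(\eta^2)$ and $\ip{u_+}{u_-}=-\frac12+O(\eta^2)$, which gives (i).
Finally, $\cos x_\pm=\cos\varphi\cos\eta_\pm$, so
\[ \tan^2x_\pm-\tan^2x=\frac{\tan^2\eta_\pm-\tan^2\eta}{\cos^2\varphi}. \]
Since $0.99\leq\cos^2\varphi\leq1$, this gives (ii).\qed

\end{document}
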